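# The Bosonization of the Electroweak Penguin Operator $Q_8$ beyond Factorization

Claude

*Autonomous unpublished manuscript*

**Abstract**

We bosonize $Q_8$ through next-to-next-to-leading order (NNLO) in the combined chiral and $1/N_c$ expansion, including all non-factorizable terms. The factorizable part is summed to all orders. The remainder consists of one meson loop and only two local operators. Eliminating their couplings gives sum rules that express each $K\to\pi\pi$ isospin amplitude through the forward matrix elements for $K^0\to\bar K^0$ and $\pi^-\to\pi^+$. The $I=2$ rule, which is the one that matters for $\varepsilon'/\varepsilon$, does not follow from chiral symmetry alone. With lattice input it gives $B_8^{(3/2)}=0.69\pm0.09$, before truncation errors.

---

**1.** The electroweak Penguin contribution to $\varepsilon'/\varepsilon$ is dominated by the operator

$$
Q_8=\frac32(\bar s_\alpha d_\beta)_{V-A}\sum_q \hat e_q(\bar q_\beta q_\alpha)_{V+A}
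=-12\sum_q\hat e_q\,(\bar s_Lq_R)(\bar q_Rd_L),\tag{1}
$$

where $\alpha,\beta$ are color indices and $\hat e=\mathrm{diag}(2/3,-1/3,-1/3)$. Fabbrichesi and Lashin [1] gave its factorized bosonization to $O(p^2)$. They also pointed out a non-factorizable term, with a coefficient $c_{\rm nf}$ that they could only take from a model.

The general $O(p^2)$ lagrangian, with seven operators, and the one-loop amplitudes were later worked out in ref. [2]. Analytic predictions still take the $O(p^2)$ couplings from $N_c=\infty$ and estimate the missing terms by varying the chiral scale [3]. Chiral symmetry gives one relation free of these couplings [4], but it involves both isospin amplitudes and fixes neither.

Another approach separates the non-factorizable meson loops and evaluates them with a cutoff [5,6]. Buras and Gérard [6] obtain in this way a current-current logarithm at order $1/N_c$ and a logarithm due to the $U(1)$ anomaly at order $1/N_c^2$. They remark that the latter can be included consistently only in a full calculation at that order. That the $O(p^0)$ coupling factorizes up to $1/N_c^2$ is also known [7].

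We carry out a complete calculation in the counting [8]

$$
p^2\sim m_q\sim 1/N_c\sim\delta ,
$$

in which these two logarithms are both of order $\delta^2$. We take from refs. [5,6] the separation of the loops and the background-field method. What we add is the determination of all local terms at this order, and the cutoff-free sum rules that follow. The only assumptions are the standard large-$N_c$ rules, the $U(3)$ chiral effective theory and isospin symmetry.

**2.** We normalize the QCD densities as $\Sigma_{ij}=-2\,\bar q^j_Lq^i_R/(BF^2)$, where $F$ is the decay constant and $-BF^2$ the condensate in the chiral limit. For traceless flavor matrices $\lambda$ and $\rho$ we define

$$
O(\lambda,\rho)=\mathrm{Tr}\,(\lambda\Sigma^\dagger\rho\,\Sigma),\qquad Q_8=-3B^2F^4\,O(E_{32},\hat e),\tag{2}
$$

with $(E_{ij})_{kl}=\delta_{ik}\delta_{jl}$. In the presence of external sources,

$$
\langle O\rangle=\mathrm{Tr}\,\big(\lambda\langle\Sigma^\dagger\rangle\rho\langle\Sigma\rangle\big)+\mathcal N .\tag{3}
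$$

The first term is the factorizable part, and we keep it exact. The second is the connected correlator of the two densities at the same point.

The diagrams in $\mathcal N$ fall into two classes, to be compared with the factorizable part, which is of order $N_c^2$.

- If both densities lie on one quark loop, the diagram is at most of order $N_c$. The flavor line that leaves one density enters the other. The indices of $\lambda$ therefore close on one arc of the loop, and those of $\rho$ on the other arc.
- If they lie on different quark loops, these must be joined by gluons, and the diagram is at most of order $N_c^0$. The indices of each density close on its own loop.

The flavor structures and their relative orders are thus

$$
\frac1{N_c}\,\mathrm{Tr}(\lambda X)\,\mathrm{Tr}(\rho Y)\qquad\text{and}\qquad\frac1{N_c^2}\,\mathrm{Tr}(\lambda X\rho Y).\tag{4}
$$

Every further trace, and every power of the undifferentiated singlet field, costs another $1/N_c$ [8]. This holds to all orders in momenta and quark masses.

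At leading order the effective theory for the nonet field $U$ is

$$
\mathcal L=\frac{F^2}{4}\mathrm{Tr}\big[\partial_\mu U^\dagger\partial^\mu U+\chi(U+U^\dagger)\big]-\frac{F^2m_0^2}{12}\,(i\ln\det U)^2,\tag{5}
$$

with $\chi=\mathrm{diag}(m_\pi^2,m_\pi^2,2m_K^2-m_\pi^2)$ and $m_0^2=O(\delta)$. We expand about a classical solution, $U=ue^{i\xi}u$, and use

$$
\hat\lambda=u\lambda u^\dagger,\qquad \hat\rho=u^\dagger\rho u,\qquad u_\mu=i(u^\dagger\partial_\mu u-u\partial_\mu u^\dagger),\qquad \chi_+=u^\dagger\chi u^\dagger+u\chi u .
$$

In this theory $\mathcal N$ is a sum of meson loops and local terms. The loops obey eq. (4), because their flavor lines are quark lines and each insertion of $m_0^2$ opens a new quark loop. The local terms are the difference between QCD and the loops, so they obey it too. We can now list all contributions through $O(\delta^2)$.

1. *Loops.* The two densities in $\mathrm{Tr}(\hat\lambda e^{-i\xi}\hat\rho e^{i\xi})$ are first connected by a single propagator. This gives $\langle\mathrm{Tr}(\hat\lambda\xi\hat\rho\xi)\rangle$, of order $p^2/F^2\sim\delta^2$. More loops or higher vertices give at least $\delta^3$.
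2. *Local terms of the first class.* Since $\hat\lambda$ and $\hat\rho$ are traceless, neither $X$ nor $Y$ can be a multiple of the unit matrix. Each carries at least one power of momentum. The only $O(p^2)$ choice is $X=u_\mu$, $Y=u^\mu$, of order $\delta^2$. The next terms are of order $p^4/N_c\sim\delta^3$.
3. *Local terms of the second class.* The choice $X=Y=1$ is of order $\delta^2$. The next terms are of order $p^2/N_c^2\sim\delta^3$.

The complete NNLO bosonization is therefore eq. (3) with

$$
\boxed{\;\mathcal N=\big\langle\mathrm{Tr}(\hat\lambda\xi\hat\rho\xi)\big\rangle+a\,\mathrm{Tr}(\hat\lambda\hat\rho)+b\,\mathrm{Tr}(\hat\lambda u_\mu)\,\mathrm{Tr}(\hat\rho u^\mu)+O(\delta^3)\;}\tag{6}
$$

The constants $a=O(1/N_c^2)$ and $b=O(1/N_c)$ are independent of the quark masses and of $\lambda$ and $\rho$.

A change of the QCD renormalization scheme rescales $O$ and admixes its color-crossed partner $Q_7$ with a coefficient $O(1/N_c)$. For $Q_7$ the two structures in eq. (4) have relative orders $1$ and $1/N_c$. The admixture therefore only shifts $b$ and $a$.

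**3.** We turn to the matrix elements, starting with the factorizable part. Let $\Delta=m_K^2-m_\pi^2$ and $\hat m=m_u=m_d$. The exact matrix elements of the densities are given by

$$
G_\pi=\frac{F_\pi m_\pi^2}{2\hat m},\qquad G_K=\frac{F_Km_K^2}{m_s+\hat m},\qquad S=\frac{\Delta\, f_0(m_\pi^2)}{m_s-\hat m},\qquad \Gamma=\langle\pi^+\pi^-|\bar dd-\bar ss|0\rangle .\tag{7}
$$

Here $f_0$ is the $K\pi$ scalar form factor, and $\Gamma$ is taken at invariant mass $m_K$.

There are three ways to distribute the mesons between the two densities.

- A single pion on one density gives $G_\pi S$. It comes from $q=u$ for charged pions and from $q=d$ for neutral ones.
- The kaon alone on one density gives $-G_K\Gamma$, from $q=d,s$.
- All three mesons on one density give zero, because $\bar s\gamma_5d$ is a total divergence and carries no momentum.

Weighting with the charges, and dropping a common phase, we have

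$$
M_{+-}^{\rm fact}=\sqrt2\,(2G_\pi S+G_K\Gamma),\qquad M_{00}^{\rm fact}=\sqrt2\,(G_K\Gamma-G_\pi S).
$$

With the normalization of ref. [1], $\langle Q_8\rangle_2=(M_{+-}-M_{00})/\sqrt3$ and $\langle Q_8\rangle_0=(2M_{+-}+M_{00})/\sqrt6$. We write the full amplitudes as

$$
\langle Q_8\rangle_2=\sqrt6\,G_\pi S\,\mathcal B_2,\qquad
\langle Q_8\rangle_0=2\sqrt3\,G_\pi S\,\mathcal B_0+\sqrt3\,(G_K\Gamma-G_\pi S),\tag{8}
$$

so that factorization means $\mathcal B_2=\mathcal B_0=1$. The corrections from $L_5$ and $L_8$ found in ref. [1], and all higher factorizable ones, are contained in eq. (7).

Likewise, $\mathcal B_\pi$ and $\mathcal B_K$ denote the forward matrix elements $\langle\pi^+|O(E_{12},E_{12})|\pi^-\rangle$ and $\langle\bar K^0|O(E_{32},E_{32})|K^0\rangle$, divided by their factorized values. Thus $\mathcal B_K$ is the parameter usually called $B_4$.

For the loop we need the Euclidean action of the fluctuations [9],

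$$
S_\xi=\frac{F^2}{4}\int\Big\{\mathrm{Tr}\Big(\nabla_\mu\xi\nabla_\mu\xi+\tfrac14[u_\mu,\xi]^2+\tfrac12\chi_+\xi^2\Big)+\frac{m_0^2}{3}(\mathrm{Tr}\,\xi)^2\Big\}.\tag{9}
$$

The off-diagonal components of $\xi$ propagate as pions or kaons, with a factor $2/F^2$. For the diagonal ones we write $\langle\xi_{ii}\xi_{jj}\rangle=(2/F^2)N_{ij}$. Letting the name of a meson stand for its propagator,

$$
\begin{aligned}
&N_{11}=N_{22}=\tfrac12(n+\pi),\qquad N_{12}=\tfrac12(n-\pi),\qquad N_{13}=N_{23}=h,\qquad N_{33}=\sigma,\\
&n=\eta\cos^2\theta+\eta'\sin^2\theta,\qquad \sigma=\eta\sin^2\theta+\eta'\cos^2\theta,\qquad h=\frac{\sin2\theta}{2\sqrt2}\,(\eta'-\eta).
\end{aligned}\tag{10}
$$

The angle $\theta$ and the masses $m_\eta$, $m_{\eta'}$ diagonalize the matrix

$$
\begin{pmatrix}m_\pi^2+\frac23m_0^2&\frac{\sqrt2}{3}m_0^2\\[2pt] \frac{\sqrt2}{3}m_0^2&2m_K^2-m_\pi^2+\frac13m_0^2\end{pmatrix}.
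$$

We set $\kappa=1/(4\pi F)^2$ and $D=zm_P^2+(1-z)m_{P'}^2-z(1-z)s-i0$. With the subtraction of ref. [9] the integrals are

$$
\begin{aligned}
A[P]&=m_P^2\ln\frac{m_P^2}{\mu^2},\qquad J(s;P,P')=-\int_0^1dz\Big(1+\ln\frac D{\mu^2}\Big),\\
J'(s;P,P')&=-\int_0^1dz\,(2z-1)\ln D,\\
W[P,P']&=m_\pi^2\,J(m_\pi^2;P,P')+\Delta\,J'(m_\pi^2;P,P').
\end{aligned}\tag{11}
$$

They are extended linearly to the combinations in eq. (10).

Put $u=e^\psi$. To second order in $\psi$,

$$
u_\mu=2i\partial_\mu\psi,\qquad \nabla_\mu\xi=\partial_\mu\xi-\tfrac12\big[[\psi,\partial_\mu\psi],\xi\big],\qquad \chi_+=2\chi+\{\psi,\{\psi,\chi\}\}.
$$

Take two on-shell plane waves in $\psi$, with flavor matrices $E_1,E_2$, masses $m_1,m_2$ and invariant mass squared $s$. Their contribution to eq. (9) is $-F^2V$, where

$$
V=\frac{s-m_1^2-m_2^2}{2}\,\mathrm{Tr}(E_1\xi E_2\xi)-\frac s4\,\mathrm{Tr}\big(\{E_1,E_2\}\xi^2\big)+\frac{m_1^2-m_2^2}{4}\,\tau\,\mathrm{Tr}\big([E_1,E_2]\xi\xi\big).\tag{12}
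$$

The last term comes from $\nabla_\mu$. In it the difference of the two loop momenta has been replaced by $\tau=2z-1$ times their sum, $z$ being the Feynman parameter of the left $\xi$.

Eq. (9) is even in $\psi$. With at most three external mesons there are then only tadpoles and bubbles with one vertex $V$. A tadpole gives $2\kappa A$. Each contraction of the operator with $V$ gives $4\kappa J$, or $4\kappa J'$ if it contains $\tau$.

We denote by $\nu$ the loop divided by the leading amplitude. Below, $x$ and $y$ are the plane waves, and $x^2$ contributes twice to an amplitude.

*Forward matrix elements.* For $\lambda=\rho=E_{ij}$ take $\psi=xE_{ji}$. Then

$$
\hat\lambda,\ \hat\rho=E_{ij}\pm x(E_{jj}-E_{ii})-x^2E_{ji},\qquad \mathrm{Tr}(\hat\lambda\hat\rho)=-4x^2,
$$

so the leading amplitude is $-8$. The operator multiplying $b$ is $-4(\partial x)^2$, of relative size $m_P^2$. The terms of $\mathrm{Tr}(\hat\lambda\xi\hat\rho\xi)$ that contribute are

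$$
\xi_{ji}^2-x^2\big[(\xi_{ii}+\xi_{jj})^2-2\xi_{ij}\xi_{ji}\big],
$$

and the vertex is $V=-m_P^2\xi_{ij}^2$. Hence

$$
\begin{aligned}
\nu_\pi/\kappa&=A[n-\pi]+m_\pi^2J(0;\pi,\pi),\\
\nu_K/\kappa&=A\big[\tfrac14\pi+\tfrac14n+\tfrac12\sigma+h-K\big]+m_K^2J(0;K,K).
\end{aligned}\tag{13}
$$

*The $I=2$ amplitude.* By isospin, $\mathcal B_2$ can be computed from $K^+\to\pi^+\pi^+$ with $\lambda=E_{32}$ and $\rho=E_{12}$. Take $\psi=xE_{21}+yE_{13}$, for which $\psi^3=0$. Then $\hat\lambda=v_1v_2^T$ and $\hat\rho=v_3v_4^T$, with

$$
v_1=(y,\tfrac12xy,1),\quad v_2=(-x,1,\tfrac12xy),\quad v_3=(1,-x,0),\quad v_4=(x,1,\tfrac12xy).
$$

This gives $\mathrm{Tr}(\hat\lambda\hat\rho)=-4x^2y$, so the leading amplitude is again $-8$. The operator multiplying $b$ is $-4(y\partial x-x\partial y)\cdot\partial x$, of relative size $-\Delta$.

To first order in $y$, $\mathrm{Tr}(\hat\lambda\xi\hat\rho\xi)$ is the product of

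$$
\begin{aligned}
v_2^T\xi v_3&=\xi_{21}-x(\xi_{11}+\xi_{22})+x^2\xi_{12}+\tfrac12xy\,\xi_{31}-\tfrac12x^2y\,\xi_{32},\\
v_4^T\xi v_1&=\xi_{23}+x\xi_{13}+y\xi_{21}+xy\big(\xi_{11}+\tfrac12\xi_{22}+\tfrac12\xi_{33}\big)+\tfrac12x^2y\,\xi_{12}.
\end{aligned}
$$

The coefficient of $x^2y$ gives the tadpole $2\kappa A[\frac32\pi-\frac32n-h]$. The coefficient of $y$ contracts with $V_{\pi\pi}$. That of $x$ contracts with $V_{\pi K}$, once for each pion. From eq. (12),

$$
V_{\pi\pi}=\big(\tfrac12m_K^2-m_\pi^2\big)\xi_{12}^2,\qquad
V_{\pi K}=-\tfrac12m_K^2\,\xi_{11}\xi_{32}-\tfrac14(m_\pi^2+\Delta\tau)\sum_k\xi_{3k}\xi_{k2}.
$$

The sum is

$$
\begin{aligned}
\nu_2/\kappa={}&A\big[\tfrac34n-\tfrac34\pi+\tfrac12h\big]-\big(\tfrac12m_K^2-m_\pi^2\big)J(m_K^2;\pi,\pi)\\
&-\tfrac12m_K^2J(m_\pi^2;K,n)+\tfrac14W[K,\pi-n]-\tfrac12W[h,K].
\end{aligned}\tag{14}
$$

*The $\pi^0\pi^0$ amplitude.* Now $\lambda=E_{32}$ and $\rho=\hat e$. We normalize to the leading $\pi^+\pi^-$ amplitude, which is $-4$ for $\psi=x_1E_{21}+x_2E_{12}+yE_{23}$. For neutral pions take $\psi=xT+yE_{23}$ with $T=\mathrm{diag}(1,-1,0)$. Since $\mathrm{Tr}\,T^2=2$, we must once more divide by $-8$.

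Here $\hat\rho=\hat e$ and

$$
\hat\lambda=e^xE_{32}+y\,\frac{e^x-1}{x}\,(E_{22}-E_{33})+O(y^2).
$$

The operator multiplying $a$ vanishes. The one multiplying $b$ has the cubic term $-4(x\partial y-y\partial x)\cdot\partial x$, of relative size $+\Delta$.

The tadpole is $2\kappa C\,y\,(1+x/2+x^2/6)$, with

$$
C=A\big[\tfrac23\pi-\tfrac23K-\tfrac13N_{22}+\tfrac13\sigma\big].
$$

Its term linear in $y$ produces a kaon pole. We account for the pole by subtracting a multiple of $(U-U^\dagger)_{23}=4y(1+2x^2/3)$, whose $K\to\pi\pi$ matrix element is zero. This leaves the cubic term $-\kappa Cx^2y$.

For the bubbles, the coefficients of $y$ and of $x$ in the operator are, respectively,

$$
\tfrac23(\xi_{12}\xi_{21}-\xi_{13}\xi_{31})-\tfrac13(\xi_{22}^2-\xi_{33}^2),\qquad
\tfrac23\xi_{21}\xi_{13}-\tfrac13(\xi_{22}+\xi_{33})\xi_{23}.
$$

They contract with

$$
\begin{aligned}
V_{\pi\pi}&=-m_\pi^2(\xi_{11}^2+\xi_{22}^2)-2\Delta\,\xi_{12}\xi_{21}-\tfrac12m_K^2(\xi_{13}\xi_{31}+\xi_{23}\xi_{32}),\\
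V_{\pi K}&=-\tfrac12m_K^2(\xi_{31}\xi_{12}-\xi_{32}\xi_{22})+\tfrac14(m_\pi^2+\Delta\tau)\sum_k\xi_{3k}\xi_{k2}.
\end{aligned}
$$

We obtain

$$
\begin{aligned}
\nu_{00}/\kappa={}&\tfrac14C+\tfrac16(4\Delta-m_\pi^2)J(m_K^2;\pi,\pi)-\tfrac16m_K^2J(m_K^2;K,K)\\
&-\tfrac16m_\pi^2\big[J(m_K^2;n,n)-4J(m_K^2;h,h)\big]+\tfrac16m_K^2J(m_\pi^2;K,2\pi+N_{22}+h)\\
&+\tfrac1{12}W[K,N_{22}+h-2\pi]+\tfrac1{12}W[h+\sigma,K].
\end{aligned}\tag{15}
$$

In the arguments of $J$ and $W$, $2\pi$ means twice the pion propagator.

**4.** Collecting these results, we have up to $O(\delta^3)$

$$
\begin{aligned}
\mathcal B_P&=1+a+b\,m_P^2+\nu_P\qquad(P=\pi,K),\\
\mathcal B_2&=1+a-b\,\Delta+\nu_2,\\
\mathcal B_0&=1+a+\tfrac12b\,\Delta+\nu_2+\tfrac32\nu_{00}.
\end{aligned}\tag{16}
$$

The coefficients of $\kappa\ln\mu^2$ in $\nu_P$, $\nu_2$ and $\nu_{00}$ are $m_P^2-\frac23m_0^2$, $-\Delta-\frac23m_0^2$ and $\Delta$. All four quantities are therefore independent of $\mu$ if

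$$
\frac{da}{d\ln\mu^2}=\frac23\kappa m_0^2,\qquad\frac{db}{d\ln\mu^2}=-\kappa .\tag{17}
$$

These are the two logarithms of ref. [6]. Both constants run, so neither can be omitted. No other counterterm is needed, as eq. (6) requires.

Eliminating $a$ and $b$ gives the sum rules

$$
\boxed{\;\mathcal B_2=\mathcal B_\pi(1+\ell_2)-\frac{m_K^2}{\Delta}\,(\mathcal B_K-\mathcal B_\pi)+O(\delta^3)\;}\tag{18}
$$

$$
\boxed{\;\mathcal B_0=\mathcal B_\pi(1+\ell_0)+\frac{m_K^2-3m_\pi^2}{2\Delta}\,(\mathcal B_K-\mathcal B_\pi)+O(\delta^3)\;}\tag{19}
$$

with the scale-independent loop functions

$$
\begin{aligned}
\ell_2&=\nu_2-\nu_\pi+\frac{m_K^2}{\Delta}(\nu_K-\nu_\pi),\\
\ell_0&=\nu_2+\tfrac32\nu_{00}-\nu_\pi-\frac{m_K^2-3m_\pi^2}{2\Delta}(\nu_K-\nu_\pi).
\end{aligned}\tag{20}
$$

We have multiplied the loops by $\mathcal B_\pi=1+O(\delta^2)$. This is allowed at our accuracy, and it makes the rules insensitive to the overall normalization of the operator.

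One combination of the two rules, that for $2\Delta M_{+-}+(m_K^2+2m_\pi^2)M_{00}$, is the chiral relation of ref. [4]. For $m_\pi\to0$ it reduces to eq. (19). Eq. (18) is independent of it. Chiral symmetry alone would allow an extra term $m_K^2(c_1-c_3+6c_4+6c_5)/g$, in the notation of ref. [2], and it is eq. (4) that removes this freedom.

**5.** To see the effect on $\varepsilon'/\varepsilon$ we take $m_\pi=138$ MeV, $m_K=495$ MeV, $F=92.2$ MeV and $m_0^2=0.72$ GeV$^2$. Then $m_\eta^2=0.249$ GeV$^2$, $m_{\eta'}^2=0.961$ GeV$^2$, $\cos^2\theta=0.649$ and $\kappa=0.745$ GeV$^{-2}$. At $\mu=1$ GeV the main integrals are:

| $P$ | $A[P]$ (GeV$^2$) | $J(m_\pi^2;K,P)$ | $J'(m_\pi^2;K,P)$ | $J(m_K^2;P,P)$ |
|---|---|---|---|---|
| $\pi$ | $-0.075$ | $1.221$ | $-0.357$ | $2.988+2.608\,i$ |
| $K$ | $-0.345$ | | | $0.593$ |
| $\eta$ | $-0.346$ | $0.410$ | $0.003$ | $0.571$ |
| $\eta'$ | $-0.039$ | $-0.422$ | $0.215$ | $-0.916$ |

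In units of $\kappa\,$GeV$^2$ we find $\nu_\pi=-0.107$, $\nu_K=0.396$, $\nu_2=-0.402-0.270\,i$ and $\nu_{00}=0.583+0.385\,i$. Hence

$$
\ell_2=0.19-0.20\,i,\qquad \ell_0=0.27+0.23\,i .\tag{21}
$$

The anomaly is essential: for $m_0=0$ one would get $\mathrm{Re}\,\ell_2=-0.24$.

Both inputs of eq. (18) are known from the lattice, in the $\overline{\rm MS}$ scheme at 3 GeV. Ref. [10] gives $\mathcal B_K=0.897(10)$. Ref. [11] gives $\langle O_1'\rangle=-2G_\pi^2\mathcal B_\pi=-0.110(5)$ GeV$^4$, where the error is the difference between its two intermediate schemes. Earlier calculations of this pion matrix element were smaller, a discrepancy discussed in ref. [11].

We use $\hat m=3.00(5)$ MeV and $m_s=81.6(1.2)$ MeV, which correspond to a pion mass of 135 MeV [12], and $f_0(m_\pi^2)=0.98$. Then $\mathcal B_\pi=0.70(4)$ and $\sqrt6\,G_\pi S=1.95$ GeV$^3$. Eq. (18) gives

$$
|\langle Q_8\rangle_2|=1.20\pm0.16\ \text{GeV}^3,\qquad B_8^{(3/2)}=0.69\pm0.09 .\tag{22}
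$$

We have used the real part, which equals the modulus up to $O(\delta^4)$. The factor $B_8^{(3/2)}$ is in the convention of ref. [13], where unity corresponds to 1.75 GeV$^3$ at this scale. In the formula for $\varepsilon'/\varepsilon$ quoted in ref. [6], eq. (22) changes the term proportional to $B_8^{(3/2)}$ from $-10.4\times10^{-4}$ at $N_c=\infty$ to $(-7.2\pm1.0)\times10^{-4}$.

The error in eq. (22) is that of the input only. The $O(\delta^3)$ terms have not been computed. Taking a third of the individual NNLO terms suggests a further uncertainty of about $0.1$ in $B_8^{(3/2)}$. The direct lattice calculation, $B_8^{(3/2)}=0.76\pm0.05$ [13], remains more precise. It agrees with eq. (22), which uses no $K\to\pi\pi$ input.

For $I=0$, eq. (19) gives $\mathrm{Re}\,\mathcal B_0\simeq0.97$. Rescattering in $\Gamma$ then raises $B_8^{(1/2)}$ above one, an enhancement not seen in the lattice value $1.0\pm0.2$ quoted in ref. [6]. The strong phase is large in this channel, and we do not claim a reliable number for it.

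**6.** Finally, we compare with the $SU(3)$ theory by integrating out the $\eta'$. Write $\xi=\lambda^a\xi^a/F$ in the Gell-Mann basis. In eq. (9) the singlet has squared mass $m_0^2+\mathrm{Tr}\chi_+/6$. It mixes with the octet through $\mathrm{Tr}(\lambda^a\chi_+)/(2\sqrt6)$ and has no derivative couplings. Expanding its tadpole to first order in $\chi_+$, with $L_0=\ln(m_0^2/\mu^2)$, gives the whole non-factorizable $O(p^2)$ lagrangian at our accuracy:

$$
\begin{aligned}
\mathcal N_{\rm local}={}&\Big[a+\tfrac23\kappa m_0^2L_0+\tfrac19\kappa(1-L_0)\,\mathrm{Tr}\chi_+\Big]\mathrm{Tr}(\hat\lambda\hat\rho)\\
&+\tfrac13\kappa L_0\,\mathrm{Tr}\big(\{\hat\lambda,\hat\rho\}\chi_+\big)+b\,\mathrm{Tr}(\hat\lambda u_\mu)\,\mathrm{Tr}(\hat\rho u^\mu).
\end{aligned}\tag{23}
$$

Of the seven $O(p^2)$ couplings of ref. [2], four receive no non-factorizable contribution, two receive a calculable one, and only one is free. In particular the operator multiplying $c_{\rm nf}$ is absent. The chiral quark model value in ref. [1] scales with $N_c$ like $L_5$. By eq. (4), and up to a total derivative, a connected contribution to this coupling in QCD is smaller by $1/N_c^2$.

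The same limit provides checks of eqs. (13)–(15), in which we now set $n=\eta/3$, $h=-\eta/3$ and $\sigma=2\eta/3$.

- Adding the one-loop corrections to $G_\pi^2$ and $G_K^2$ [9] to eq. (13) reproduces eqs. (6) and (7) of ref. [4], finite terms included.
- The coefficients of $-\kappa\ln\mu^2$ in $\nu_2$ and $\nu_{00}$ become $(7m_K^2-19m_\pi^2)/9$ and $-\Delta$. Those in $G_\pi S$, $G_K\Gamma$ and $F_KF_\pi^2$ are $-(10m_K^2+23m_\pi^2)/36$, $-(64m_K^2-31m_\pi^2)/36$ and $-9(m_K^2+m_\pi^2)/4$. The totals for the $I=2$ and $\pi^0\pi^0$ amplitudes, multiplied by $F_KF_\pi^2$, are $-(7m_K^2/4+5m_\pi^2)$ and $-3\Delta/2$. They agree with eq. (34) of ref. [2].
- The imaginary part of $\nu_2$ is the lowest-order $I=2$ phase shift, as Watson's theorem requires.

The reduction to two constants is specific to $Q_8$. For $Q_7$ the single-trace couplings are non-factorizable already at their leading order. For the gluon Penguin $Q_6$ the matrix $\rho=1$ is not traceless. An independent term $\mathrm{Tr}(\hat\lambda u_\mu u^\mu)\,\mathrm{Tr}\,\hat\rho$ then appears at order $1/N_c$, and the two forward matrix elements do not fix it.
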